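\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Fast Rates for Cautious Optimism\\ via Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Soleymani, Piliouras and Farina that
Optimistic Multiplicative Weights with dynamic learning rate control
(DLRC-OMWU) has $O(n\log^2 d\log T)$ individual regret over $T$ rounds of a
general-sum game with $n$ players and $d$ actions each. The algorithm and its
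parameters are unchanged, the explicit self-play bound is slightly smaller,
and the adversarial guarantee is retained. The proof rests on one elementary
inequality: the objective that selects the learning rate and the strategy
falls off quadratically from its maximizer, on its whole domain. This replaces
the self-concordance, the stability of learning rates, and the spectral
analysis of a lifted regularizer in the original argument.
\end{abstract}

\section{Introduction}

When the players of a repeated game all have small regret, their average joint
play is close to a coarse correlated equilibrium, with an error governed by
the largest of their regrets~\cite{CL06}. Against arbitrary utilities, regret
of order $\sqrt T$ cannot be avoided. In self-play, utilities change only as
fast as strategies do, and optimistic algorithms~\cite{RS13} use this to keep
the \emph{sum} of the regrets bounded above~\cite{SALS15}. A bound on the sum,
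however, allows one player's negative regret to conceal another's positive
regret.

Soleymani, Piliouras and Farina~\cite{SPF25a} answered this difficulty with
\emph{Cautious Optimism}: a player whose regret is very negative lowers its
learning rate. Their algorithm, DLRC-OMWU, takes a few lines to state. Most of
its analysis goes into showing that consecutive learning rates are close and
that a lifted regularizer is well curved between points with close rates. We
show that both steps can be skipped. A change of learning rate, of any size,
costs enough in the algorithm's own objective to pay for the change of
strategy that it causes.

\subsection{Overview of the Main Result and Techniques}

We reprove the main theorem of~\cite{SPF25a} (Theorems~3.1 and~5.3 there).
This includes its explicit constants, its dependence on the smoothness of the
game, its validity at all horizons at once, and its adversarial part. The only
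results we quote are Pinsker's inequality and, for the adversarial part, the
textbook regret bound for multiplicative weights.

\paragraph{Technical Contributions.}
The new ingredient is the quadratic growth inequality of
Lemma~\ref{lem:growth}. Its proof takes one second derivative in one variable
and compares two softmax vectors coordinate by coordinate. The inequality is
global, so we can apply it to consecutive iterates without first showing that
they are close. It then telescopes, and evaluating the result at two
comparators gives the theorem. Table~\ref{tab:proofs} lists what other routes
to this rate, or to a better one, establish along the way.

\begin{table}[t]
\centering\small
\begin{tabular}{p{3.2cm}p{3.1cm}p{8.6cm}}
\toprule
\textbf{Analysis} & \textbf{Self-play regret} & \textbf{Main intermediate estimates}\\
\midrule
DLRC-OMWU\newline\cite{SPF25a} & $O(n\log^2 d\log T)$ &
Strong concavity and self-concordance in the rate; multiplicative stability of
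rates; Hessian and two Bregman bounds for a lifted regularizer\\
\midrule
Cautious OFTRL\newline\cite{SPF25b} & $O(n\log^2 d\log T)$ &
Intrinsic Lipschitzness; strong convexity of a lifted regularizer;
multiplicative stability of rates\\
\midrule
Optimistic Hedge\newline\cite{Ha26} & $O(\sqrt n\log d\log T)$ &
Factorial bounds on high-order differences; finite-difference interpolation\\
\midrule
MORM\newline\cite{SP26} & $O(\sqrt n\log d)$ &
Gradient stability, weighted curvature and normalization bounds for a
purpose-built potential; Hellinger movement bounds\\
\midrule
CAOH\newline\cite{HL26} & $O(\sqrt n\log d)$ &
Bounds on normalized soft regret, on step size changes, and on second
differences of the losses\\
\midrule
DLRC-OMWU\newline\textbf{[This paper]} & $O(n\log^2 d\log T)$ &
Quadratic growth of the algorithm's objective (Lemma~\ref{lem:growth})\\
\bottomrule
\end{tabular}
\caption{Proofs of fast individual regret. The third, fourth and fifth rows
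obtain better rates, for different algorithms.}
\label{tab:proofs}
\end{table}

\subsection{Prior Work on Regularized Learning in General Games}

Syrgkanis et al.~\cite{SALS15} introduced RVU inequalities, which bound regret
by the variation of the utilities minus the movement of the strategies, and
deduced individual regret of order $T^{1/4}$. Daskalakis, Fishelson and
Golowich~\cite{DFG21} reached $O(n\log d\log^4T)$ through high-order
smoothness. Anagnostides et al.~\cite{AFK22} bounded the path length of play
by applying an RVU inequality to a nonnegative notion of regret. Farina et
al.~\cite{FAL22} carried this to external regret by lifting the strategy
space, and obtained $O(nd\log T)$.

The closest works to this one are~\cite{SPF25a} and its extension to general
regularizers~\cite{SPF25b}. From~\cite{SPF25a} we take the algorithm and its
safeguard, its description as a joint maximization over rate and strategy, and
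the variance calculation behind strong concavity in the rate. We rederive what
we use. Centering the utilities and shrinking the comparator to bound the path
length follow~\cite{FAL22,SPF25a}. Telescoping along the played iterates, with
no auxiliary sequence, is a known way to analyze optimistic
Follow-the-Regularized-Leader~\cite{JGS17,Ora19}.

\subsection{Additional Related Work}

Better rates are now known for other dynamics. Tsuchiya~\cite{Tsu26} obtained
swap regret sublogarithmic in $T$, and Ha~\cite{Ha26} obtained
$O(\sqrt n\log d\log T)$ regret for Optimistic Hedge with a step size tuned to
the horizon. Higher-order optimism gives regret independent of
$T$~\cite{LFO26,ALM26}. The algorithms MORM of Soleymani and
Piliouras~\cite{SP26} and CAOH of Ha and Luo~\cite{HL26} attain
$O(\sqrt n\log d)$. These last two results imply that \emph{some} uncoupled
algorithm has regret $O(n\log^2d\log T)$, but they do not concern DLRC-OMWU.
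We do not recover their rate.

\section{Preliminaries}

Logarithms are natural and $d\ge2$. We write $x[k]$ for the $k$th coordinate
of $x$, $\Delta^d$ for the probability simplex in $\mathbb R^d$, $e_k$ for its
vertices, and $\one$ for the all-ones vector. The Kullback--Leibler divergence
is $\KL(z\|x)=\sum_k z[k]\log(z[k]/x[k])$, with $0\log0=0$.

\paragraph{General-sum Games.}
Each player $i\in[n]$ has $d$ actions and a utility function
$\mathcal U_i:[d]^n\to\mathbb R$. For a mixed profile $x=(x_1,\dots,x_n)$, the
vector $\nu_i(x)\in\mathbb R^d$ lists the expected utilities of the actions of
player $i$ against $x_{-i}$. We make the same assumption as~\cite{SPF25a}.

\begin{assumption}\label{ass:game}
All utilities lie in $[-1,1]$, and $L>0$ satisfies
$\|\nu_i(x)-\nu_i(x')\|_\infty\le L\sum_{j}\|x_j-x'_j\|_1$ for all $i,x,x'$.
\end{assumption}

Changing one player's strategy at a time shows that $L=1$ is always valid, so
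we take $L\le1$ in asymptotic statements.

\paragraph{No-regret Learning.}
In round $t$ a player chooses $x^{(t)}\in\Delta^d$ and then sees
$\nu^{(t)}\in[-1,1]^d$. In self-play,
$\nu_i^{(t)}=\nu_i(x_1^{(t)},\dots,x_n^{(t)})$. We drop the index $i$ when
discussing one player. Put $u^{(0)}=0$ and
\[
u^{(t)}=\nu^{(t)}-\langle\nu^{(t)},x^{(t)}\rangle\one,\qquad
U^{(t)}=\sum_{\tau=1}^{t-1}u^{(\tau)} .
\]
Then $\|u^{(t)}\|_\infty\le2$ and $\langle u^{(t)},x^{(t)}\rangle=0$, and the
regret is $\Reg^{(T)}=\max_kU^{(T+1)}[k]$. The \emph{variation} and the
\emph{path length} are
\[
V^{(T)}=\sum_{t=2}^T\|\nu^{(t)}-\nu^{(t-1)}\|_\infty^2,\qquad
S^{(T)}=\sum_{t=2}^T\|x^{(t)}-x^{(t-1)}\|_1^2 .
\]

\paragraph{Coarse Correlated Equilibrium.}
A distribution on $[d]^n$ is an $\varepsilon$-CCE if no player gains more than
$\varepsilon$ in expectation by committing to a fixed action. Under the
average play $\frac1T\sum_{t\le T}\bigotimes_jx_j^{(t)}$, the best such gain
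for player $i$ is exactly $\Reg_i^{(T)}/T$.

\section{Dynamic Learning Rate Control}

The algorithm has two parameters. Throughout the paper they satisfy
\begin{equation}\label{eq:params}
\alpha\ge5(1+\log d)^2,\qquad
0<\eta\le\eta_0:=\min\Big\{\frac1{50},\frac1{12\sqrt2\,Ln}\Big\}.
\end{equation}
The choice in~\cite{SPF25a} is $\eta=\eta_0$ and
$\alpha=2+2\log d+\beta\log^2d$ for a constant $\beta\ge70$. It satisfies
\eqref{eq:params} because $1+\log d\le3\log d$.

For $r\in\mathbb R^d$ and $\lambda>0$, define
\[
p_\lambda(r)[k]=\frac{e^{\lambda r[k]}}{\sum_je^{\lambda r[j]}},\qquad
f(\lambda;r)=\log\Big(\frac1d\sum_{k}e^{\lambda r[k]}\Big)
+(\alpha-1)\log\frac\lambda\eta .
\]
Up to an additive constant, $f$ is the objective of~\cite{SPF25a}. It tends to
$-\infty$ as $\lambda\to0$, so it attains its maximum on $(0,\eta]$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: DLRC-OMWU}~\cite{SPF25a}. In round $t=1,2,\dots$:
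\begin{enumerate}\itemsep0pt
\item Form the optimistic regret vector $r^{(t)}=U^{(t)}+u^{(t-1)}$.
\item Let $\lambda^{(t)}$ maximize $f(\,\cdot\,;r^{(t)})$ over $(0,\eta]$.
\item Play $x^{(t)}=p_{\lambda^{(t)}}(r^{(t)})$ and observe $\nu^{(t)}$.
\end{enumerate}
\end{minipage}}
\end{center}

For adversarial utilities we use the \emph{safeguard} from the proof of
Theorem~5.3 in~\cite{SPF25a}. The player switches permanently to a fresh copy
of multiplicative weights (Lemma~\ref{lem:mwu}) after the first round $t$ with
\begin{equation}\label{eq:test}
V^{(t)}>B^{(t)}:=L^2n^2\big(144\eta+48(\alpha\log t+\log d)\big).
\end{equation}

\begin{theorem}[\cite{SPF25a}; informal version of Theorem~\ref{thm:main}]
\label{thm:informal}
With $\eta=\eta_0$ and $\alpha=\Theta(\log^2d)$, safeguarded DLRC-OMWU gives
every player regret $O(n\log^2d\log T)$ in self-play and
$\widetilde O(\sqrt{T\log d})$ against arbitrary utilities.
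\end{theorem}

\begin{corollary}
In self-play with these parameters, the average play over $T$ rounds is an
$O(n\log^2d\log T/T)$-CCE.
\end{corollary}

\subsection{The Learning Rate Control Problem}

Steps 2 and 3 together maximize one function. For a pair
$(\mu,z)\in(0,\eta]\times\Delta^d$, let
\[
F(r;\mu,z)=\mu\langle r,z\rangle-\KL(z\|\one/d)+(\alpha-1)\log\frac\mu\eta .
\]
Substituting $\log p_\mu(r)[k]=\mu r[k]-\log\sum_je^{\mu r[j]}$ into the
definition of $\KL$ gives the Gibbs identity
\begin{equation}\label{eq:gibbs}
F(r;\mu,z)=f(\mu;r)-\KL(z\|p_\mu(r)).
\end{equation}
Hence $(\lambda^{(t)},x^{(t)})$ maximizes $F(r^{(t)};\cdot,\cdot)$.

\subsection{Quadratic Growth of the Learning Rate Control Objective}

The following is the only property of the update that the regret analysis
uses. It does not require $\mu$ to be close to $\lambda$.

\begin{lemma}[Quadratic growth]\label{lem:growth}
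Let $r\in\mathbb R^d$, let $\lambda$ maximize $f(\,\cdot\,;r)$ over
$(0,\eta]$, and let $x=p_\lambda(r)$. For every
$(\mu,z)\in(0,\eta]\times\Delta^d$,
\[
F(r;\lambda,x)-F(r;\mu,z)\ \ge\
\frac14\Big(\|z-x\|_1+\frac{|\mu-\lambda|}{\eta}\Big)^2 .
\]
\end{lemma}

The proof is in Section~\ref{sec:growth}.

\section{Analysis of the Dynamic Learning Rate Control}

We begin with an RVU inequality for $F$ itself. The first two theorems concern
Algorithm~1 without the safeguard.

\begin{theorem}[RVU bound for the objective]\label{thm:rvu}
For any utilities in $[-1,1]^d$, any $T\ge1$ and any
$(\mu,z)\in(0,\eta]\times\Delta^d$,
\[
F(U^{(T+1)};\mu,z)\le8\eta^2+10\eta^2V^{(T)}-\tfrac1{10}S^{(T)} .
\]
\end{theorem}

In self-play, this limits how far each player moves.

\begin{theorem}[Bound on path length]\label{thm:path}
Under Assumption~\ref{ass:game}, if all players use Algorithm~1, then for all
$i$ and $T\ge1$,
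\[
S_i^{(T)}\le20\alpha\log T+44\eta,\qquad
V_i^{(T)}\le L^2n^2(20\alpha\log T+44\eta).
\]
\end{theorem}

Together these give the main result.

\begin{theorem}[Regret bound of DLRC-OMWU]\label{thm:main}
For Algorithm~1 with the safeguard, the following hold for all $T\ge1$.
\begin{enumerate}
\item[(i)] In self-play under Assumption~\ref{ass:game}, no player ever
switches, and every player $i$ has
\[
\Reg_i^{(T)}\le2+\frac{\log d}{\eta}+12Ln\,\alpha\log T .
\]
\item[(ii)] Against arbitrary, possibly adaptive, utilities in $[-1,1]^d$,
\[
\Reg^{(T)}\le4\sqrt{T\log d}+6+\frac{\log d}{\eta}+29Ln(\alpha\log T+\log d).
\]
\end{enumerate}
\end{theorem}

At $\eta=\eta_0$ we have $1/\eta=\max\{50,12\sqrt2Ln\}$, so (i) implies, term
by term, the bound
\[
\Reg_i^{(T)}\le6+\max\{50+12\sqrt2Ln,\ 24\sqrt2Ln\}(\alpha\log T+\log d)
\]
of~\cite[Theorem~5.3]{SPF25a}. Part (ii) is the
$\widetilde O(\sqrt{T\log d})$ guarantee of that theorem. We have written out
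the regret incurred before the switch, which is logarithmic in $T$ and is
absorbed into the $\widetilde O$ there.

\subsection{Proof Sketch}

To pass from the maximizer $(\lambda,x)$ to $(\mu,z)$, we first change the
rate and then the strategy. A relative change $\epsilon$ in the rate moves the
softmax by $O(\epsilon\log d)$ and lowers $f$ by $\Omega(\alpha\epsilon^2)$.
For $\alpha$ of order $\log^2d$, the loss therefore covers the squared
movement. Pinsker's inequality covers the remaining move to $z$, and this
proves Lemma~\ref{lem:growth}. The lemma controls each increment of
$F(U^{(t)};\lambda^{(t)},x^{(t)})$, and summing the increments proves
Theorem~\ref{thm:rvu}. In that theorem, the rate $\mu=\eta/T$ yields the path
length bound and the rate $\mu=\eta$ yields the regret bound.

\subsection{Detailed Analysis}

\subsubsection{Auxiliary Lemmas}

\begin{lemma}[Pinsker's inequality]
For $z,x\in\Delta^d$, $\KL(z\|x)\ge\frac12\|z-x\|_1^2$.
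\end{lemma}

\begin{lemma}[{\cite[Theorem~2.3]{CL06}}]\label{lem:mwu}
On any losses in $[0,1]^d$, multiplicative weights with rate
$\sqrt{8(\log d)/s}$ in round $s$ has regret at most
$\sqrt{2m\log d}+\sqrt{(\log d)/8}$ after $m$ rounds. By rescaling, its regret
on utilities in $[-1,1]^d$ is at most $4\sqrt{m\log d}$.
\end{lemma}

\subsubsection{Proof for the Learning Rate Control Step}\label{sec:growth}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We omit $r$ from $f$ and $p$. Put $c=1+2\log d$ and
$\epsilon=|\mu-\lambda|/\max\{\lambda,\mu\}\in[0,1)$.

\emph{Changing the rate lowers $f$.}
Fix $s>0$ and draw $k\sim p_s$. The random variable $W=e/p_s[k]$ is at least
$e$ and has mean $ed$, and $\log W$ differs from $-s\,r[k]$ by a constant.
Since $\log^2$ is concave on $[e,\infty)$, Jensen's inequality gives
$\Var(s\,r[k])\le\mathbb E\log^2W\le(1+\log d)^2$. Differentiating $f$ twice
and using \eqref{eq:params},
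\begin{equation}\label{eq:concave}
s^2f''(s)=\Var(s\,r[k])-(\alpha-1)\le1-4(1+\log d)^2\le-c^2 .
\end{equation}
Optimality of $\lambda$ gives $f'(\lambda)(\mu-\lambda)\le0$. By Taylor's
theorem, with an intermediate point $s\le\max\{\lambda,\mu\}$,
\begin{equation}\label{eq:cost}
f(\lambda)-f(\mu)\ge\tfrac12(c\epsilon)^2 .
\end{equation}

\emph{Changing the rate moves the softmax little.}
Of $p_\lambda$ and $p_\mu$, let $p$ be the one with the larger rate and $q$
the other. The smaller rate is $1-\epsilon$ times the larger, and
$\sum_jp[j]^{1-\epsilon}\le d^{\epsilon}$ by concavity. So for every $k$,
\[
q[k]=\frac{p[k]^{1-\epsilon}}{\sum_jp[j]^{1-\epsilon}}
\ge d^{-\epsilon}p[k]\ge(1-\epsilon\log d)\,p[k].
\]
Thus $\|p_\mu-x\|_1=2\sum_k\max\{p[k]-q[k],0\}\le2\epsilon\log d$. As
$|\mu-\lambda|/\eta\le\epsilon$, the triangle inequality gives
\begin{equation}\label{eq:move}
\|z-x\|_1+|\mu-\lambda|/\eta\le\|z-p_\mu\|_1+c\epsilon .
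\end{equation}

Finally, by \eqref{eq:gibbs}, \eqref{eq:cost} and Pinsker's inequality,
\begin{align*}
F(r;\lambda,x)-F(r;\mu,z)&=f(\lambda)-f(\mu)+\KL(z\|p_\mu)\\
&\ge\tfrac12(c\epsilon)^2+\tfrac12\|z-p_\mu\|_1^2
\ge\tfrac14\big(\|z-p_\mu\|_1+c\epsilon\big)^2,
\end{align*}
and \eqref{eq:move} finishes the proof.
\end{proof}

\begin{remark}
The pseudocode in~\cite{SPF25a} sets $\lambda=\eta$ without optimizing when
$\max_kr[k]\ge-\beta\log^2d$. For their $\alpha$, this agrees with
Algorithm~1. Indeed, \eqref{eq:gibbs} gives
$F(r;\eta,p_\eta)\ge F(r;\eta,e_k)$ for all $k$, so
$\eta\langle r,p_\eta\rangle\ge\eta\max_kr[k]-\log d\ge-\beta\log^2d-\log d$.
Hence $\eta f'(\eta)=\eta\langle r,p_\eta\rangle+\alpha-1>0$, and $\eta$ is
the unique maximizer by \eqref{eq:concave}.
\end{remark}

\subsubsection{Proof for the RVU Bound}

\begin{proof}[Proof of Theorem~\ref{thm:rvu}]
Fix a round $t$ and any pair $(\mu,z)$. Put
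\[
g^{(t)}=U^{(t+1)}-r^{(t)}=u^{(t)}-u^{(t-1)},\qquad
\rho=\|z-x^{(t)}\|_1+|\mu-\lambda^{(t)}|/\eta .
\]
Since $\mu\le\eta$, we have $\|\mu z-\lambda^{(t)}x^{(t)}\|_1\le\eta\rho$.
Since $\langle u^{(t)},x^{(t)}\rangle=0$, we have
$F(U^{(t)};\lambda^{(t)},x^{(t)})=F(U^{(t+1)};\lambda^{(t)},x^{(t)})$. Now $F$
is affine in its first argument, so Lemma~\ref{lem:growth} and
$ab\le a^2/8+2b^2$ give
\begin{align*}
&F(U^{(t+1)};\mu,z)-F(U^{(t)};\lambda^{(t)},x^{(t)})\\
&\qquad=F(r^{(t)};\mu,z)-F(r^{(t)};\lambda^{(t)},x^{(t)})
+\langle g^{(t)},\mu z-\lambda^{(t)}x^{(t)}\rangle\\
&\qquad\le-\tfrac14\rho^2+\eta\rho\|g^{(t)}\|_\infty
\ \le\ 2\eta^2\|g^{(t)}\|_\infty^2-\tfrac18\|z-x^{(t)}\|_1^2 .
\end{align*}
Use this with the pair $(\lambda^{(t+1)},x^{(t+1)})$ for $t<T$, and with the
pair in the statement for $t=T$. The sum telescopes, and
$F(U^{(1)};\cdot,\cdot)\le0$ because $U^{(1)}=0$. Therefore
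\[
F(U^{(T+1)};\mu,z)\le2\eta^2\sum_{t=1}^T\|g^{(t)}\|_\infty^2-\tfrac18S^{(T)} .
\]
We have $\|g^{(1)}\|_\infty\le2$. For $t\ge2$, write
$\delta\nu=\nu^{(t)}-\nu^{(t-1)}$ and $\delta x=x^{(t)}-x^{(t-1)}$. Then
\[
g^{(t)}=\delta\nu-\langle\delta\nu,x^{(t)}\rangle\one
-\langle\nu^{(t-1)},\delta x\rangle\one,
\qquad\text{so}\qquad
\|g^{(t)}\|_\infty\le2\|\delta\nu\|_\infty+\|\delta x\|_1 .
\]
By Cauchy--Schwarz, $\sum_t\|g^{(t)}\|_\infty^2\le4+5V^{(T)}+5S^{(T)}$. The
claim follows, as $\frac18-10\eta^2\ge\frac1{10}$.
\end{proof}

\subsubsection{Proofs for Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $S=\max_jS_j^{(T)}$. Assumption~\ref{ass:game} and Cauchy--Schwarz give,
for every $i$,
\[
V_i^{(T)}\le L^2n\sum_jS_j^{(T)}\le L^2n^2S .
\]
Apply Theorem~\ref{thm:rvu} to a player attaining $S$, with
$(\mu,z)=(\eta/T,\one/d)$. Since $\|U^{(T+1)}\|_\infty\le2T$ and
$\eta^2L^2n^2\le1/288$,
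\[
-2\eta-\alpha\log T\le F(U^{(T+1)};\eta/T,\one/d)
\le8\eta^2+\Big(\frac{10}{288}-\frac1{10}\Big)S\le8\eta^2-\frac S{20}.
\]
Thus $S\le20\alpha\log T+40\eta+160\eta^2\le20\alpha\log T+44\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $F(U;\eta,e_k)=\eta U[k]-\log d$. So by Theorem~\ref{thm:rvu}, on any
utilities, $T$ rounds of Algorithm~1 satisfy
\begin{equation}\label{eq:regret}
\Reg^{(T)}\le\frac{\log d}\eta+8\eta+10\eta V^{(T)} .
\end{equation}

(i) Along the run without safeguards, Theorem~\ref{thm:path} gives
$V_i^{(t)}\le B^{(t)}$ for all $i$ and $t$. The test \eqref{eq:test} is
therefore never met, and the safeguarded run is the same run. Inserting
Theorem~\ref{thm:path} into \eqref{eq:regret},
\[
\Reg_i^{(T)}\le\frac{\log d}\eta+8\eta+440\eta^2L^2n^2
+200\eta L^2n^2\alpha\log T .
\]
By \eqref{eq:params}, $8\eta+440\eta^2L^2n^2\le2$ and $200\eta Ln\le12$.

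(ii) Let $\tau$ be the last of the first $T$ rounds in which the player
follows Algorithm~1. The test was not met before round $\tau$, and one round
adds at most $4$ to the variation, so $V^{(\tau)}\le B^{(T)}+4$. By
\eqref{eq:regret},
\[
\Reg^{(\tau)}\le\frac{\log d}\eta+48\eta+1440\eta^2L^2n^2
+480\eta L^2n^2(\alpha\log T+\log d).
\]
By \eqref{eq:params}, $48\eta+1440\eta^2L^2n^2\le6$ and $480\eta Ln\le29$.
Regret is subadditive over consecutive blocks of rounds, and by
Lemma~\ref{lem:mwu} the rounds after $\tau$ contribute at most
$4\sqrt{T\log d}$.
\end{proof}

\section{Conclusion}

The regret guarantee of DLRC-OMWU follows from the quadratic growth of the
objective that it maximizes. The proof also locates each factor of the bound.
The factor $\log^2d$ lets a change of rate pay for the movement of the
softmax, $\log T$ is the price of the comparator rate $\eta/T$, and $n$ enters
when variation is bounded by path length. Self-concordance is still useful for
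the separate task of computing the rate by Newton's method~\cite{SPF25a},
which we have not revisited. Our argument leaves open whether DLRC-OMWU, like
the algorithms of~\cite{SP26,HL26}, has regret bounded independently of $T$.

\end{document}
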